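# A short proof of existence and compactness of martingale entropy solutions to the stochastic isentropic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and compactness theorems of Chen, Huang and Wang for the stochastically forced isentropic Euler equations with a general pressure law and finite relative energy. All weak entropies are written explicitly as expectations over a telegraph process. The approximate solutions solve finite-dimensional stochastic differential equations, and compactness is proved path by path. The reduction of the Young measure is proved in full. We also obtain the local energy inequality for general pressure laws under finite energy alone.

## 1. The result

On $[0,T]\times\mathbb R$, with $T$ arbitrary, consider
$$d\rho+\partial_xm\,dt=0,\qquad dm+\partial_x\big(m^2/\rho+P(\rho)\big)dt=\rho\,g(x,U)\cdot dW. \tag{1}$$
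Here $U=(\rho,m)$ takes values in $\mathcal U=\{\rho>0\}\cup\{0\}$, the flux is denoted $F(U)$, and $W$ is a sequence of independent Brownian motions. Put $u=m/\rho$, with $u=0$ at the vacuum, and
$$c=\sqrt{P'},\quad y=\int_0^\rho \frac{c}{\rho}\,d\rho,\quad Z=\rho c,\quad v=|u|+y,\quad e=\int_0^\rho\frac{P}{\rho^2}\,d\rho .$$
Fix a far field $U_\infty=(\rho_\infty,0)$ with $\rho_\infty\ge0$. We assume the following.

**(P)** Either $P=\kappa\rho^\gamma$ with $\gamma=\gamma_1=\gamma_2>1$, or the following holds. We have $P\in C^4(0,\infty)$, $P'>0$ and $2P'+\rho P''>0$. For some $1<\gamma_2\le\gamma_1<3$ and $\kappa_1,\kappa_2,\flat>0$,
$$P=\kappa_1\rho^{\gamma_1}\big(1+O(\rho^{\gamma_1-1})\big)\ \ (\rho\to0),\qquad P=\kappa_2\rho^{\gamma_2}\big(1+O(\rho^{-\flat})\big)\ \ (\rho\to\infty),$$
and the $O$-terms keep their bounds under $(\rho\partial_\rho)^n$, $n\le4$.

**(G)** The map $g:\mathbb R\times\{\rho>0\}\to\ell^2$ is measurable in $x$ and continuous in $U$. For some bounded interval $\mathbb K$ we have $|g|\lesssim v+1_{\mathbb K}(x)$. If $\rho_\infty>0$, then $g=0$ for $x\notin\mathbb K$.

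These conditions contain the hypotheses of [CHW]. Its noise is $\rho g=(a_k\zeta_k)_k$, which is $\ell^2$-continuous because $a_k\to0$, and (G) covers the three cases of its Hypothesis 3.1.

Let $(\eta^\psi,q^\psi)=(\int\chi\psi\,ds,\int\sigma\psi\,ds)$ be the weak entropy pair generated by $\psi$. Thus, in the variables $(\rho,u)$, we have $\eta_{\rho\rho}=(c/\rho)^2\eta_{uu}$, with $\eta=q=0$ and $\eta_\rho=\psi(u)$ at $\rho=0$. Write
$$\eta(U'|U)=\eta(U')-\eta(U)-\nabla\eta(U)(U'-U),$$
$$q(U'|U)=q(U')-q(U)-\nabla\eta(U)\big(F(U')-F(U)\big).$$
Let $H_2$ and $H_4$ be $\eta^\psi(\cdot|U_\infty)$ for $\psi=s^2/2$ and $\psi=s^4/12$, or simply $\eta^\psi$ if $\rho_\infty=0$. They are the relative energy and the relative higher-order energy of [CHW]. Set
$$\mathcal E_d(U)=\int_{\mathbb R} H_d(U)\,dx,\qquad \mathcal E_d^*=\operatorname*{ess\,sup}_{t\le T}\mathcal E_d(U(t)),\qquad Q_R=(0,T)\times(-R,R).$$

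The *entropy inequality* for $\psi$ says that, for each $0\le\varphi\in C_c^\infty((0,T)\times\mathbb R)$, almost surely
$$\iint\Big(\eta^\psi\varphi_t+q^\psi\varphi_x+\tfrac12\rho^2\eta^\psi_{mm}|g|^2\varphi\Big)dx\,dt+\int_0^T\!\Big(\int\rho\,\eta^\psi_m\,g\,\varphi\,dx\Big)\cdot dW\ge0. \tag{2}$$
Let $\mathcal C$ be the class of convex $\psi\in C^2$ with $\psi''$ compactly supported.

A *solution* consists of a stochastic basis with the usual conditions, a Wiener process $W$, and an adapted $\mathcal U$-valued $U$ with paths in $C([0,T];H^{-1}_{\rm loc})$, such that $\mathbb E\mathcal E_2^*<\infty$ and (2) holds for all $\psi\in\mathcal C$.

The choices $\psi=\pm1,\pm s$ give (1). The energy bound makes $U$ weakly continuous in $L^{\gamma_2}_{\rm loc}\times L^{2\gamma_2/(\gamma_2+1)}_{\rm loc}$. So a solution is a martingale solution in the sense of [CHW, Definition 2.1].

Let $\mathbb L$ be the intersection of the spaces $L^{p_1}(Q_R)\times L^{p_2}(Q_R)$ over all $R$, $p_1<\gamma_2+1$ and $p_2<\frac{3(\gamma_2+1)}{\gamma_2+3}$. The space $\mathbb X=\mathbb L\cap C([0,T];H^{-1}_{\rm loc})$ is Polish.

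**Theorem.** *Assume (P) and (G). Below, $p\ge1$ is arbitrary, and constants depend only on $p,R,T,P,\rho_\infty$ and the bound in (G).*

**(a) Existence.** *For every random $U_0$ with $\mathbb E\mathcal E_2(U_0)<\infty$ there is a solution such that $U(0)$ has the law of $U_0$ and*
$$\mathbb E(\mathcal E_d^*)^p\lesssim1+\mathbb E\,\mathcal E_d(U_0)^p\qquad(d=2,4). \tag{3}$$

**(b) Integrability and entropies.** *Every solution satisfies*
$$\mathbb E\Big(\iint_{Q_R}\rho v^3\Big)^p\lesssim1+\mathbb E(\mathcal E_2^*)^p,\qquad \mathbb E\Big(\iint_{Q_R}\rho P\Big)^p\lesssim1+\mathbb E(\mathcal E_2^*)^{2p}. \tag{4}$$
*It satisfies (2) for every convex $\psi\in C^2$ of at most quadratic growth. If $\mathcal E_4^*<\infty$ a.s., cubic growth is allowed.*

**(c) Compactness.** *A sequence of solutions with $\mathbb E(\mathcal E_2^*)^2$ bounded is tight in $\mathbb X$. A subsequence has a Skorokhod representation converging to a solution, a.s. in $\mathbb X$ and a.e. in $(\omega,t,x)$. Moment bounds on $\mathcal E_2^*$ and $\mathcal E_4^*$ pass to the limit.*

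In (b) the Itô correction is a nonnegative integral. It is finite whenever $\psi''\lesssim1+|s|$.

### Previous results and what is new

The deterministic $\gamma$-law theory is due to DiPerna [D], Ding–Chen–Luo, Lions–Perthame–Tadmor [LPT] and Lions–Perthame–Souganidis [LPS]. Finite-energy data were treated in [LW, CP], and general pressure laws in [CL, CHLWW].

Berthelin and Vovelle [BV], building on [FN], treated the stochastic $\gamma$-law on the torus. See [DKTCT] for a damped version. To my knowledge, the best result on (1), and its only proof, is that of Chen, Huang and Wang [CHW].

Our Theorem contains Theorems 2.1–2.4 of [CHW] and their polytropic versions in §7 there. Theorem 2.4(ii) of [CHW] leaves the exponent $p$ unspecified. Estimates (3) and (4) give $p=1$ under its hypotheses, and every $p$ when the data have all moments. There are three improvements.

- One moment of the initial energy suffices, instead of six.
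- The local energy inequality holds for general pressure laws with finite energy only.
- Compactness needs neither the higher-order energy nor $\gamma_2<2$.

The main novelty is the proof.

| In [CHW] | Here |
|---|---|
| Kernel estimates and a Goursat entropy, quoted from [CHLWW] | One explicit formula (§2) |
| Young measure reduction by fractional derivatives, quoted from [CHLWW] | A direct $L^2$ argument (§3) |
| Random Young measures, stochastic Murat lemmas, Jakubowski's theorem | Deterministic compact sets and Markov's inequality (§4) |
| Well-posedness and $H^5$ regularity of a parabolic SPDE | A finite-dimensional SDE (§6) |

We use no lemma of [CHW] or [CHLWW], and no deterministic existence theorem for the Euler equations. Besides textbook material and the classical $\gamma$-law kernel, we use two general facts.

**(A) Div–curl lemma** [CDM]. On a bounded Lipschitz domain, let $f_n\rightharpoonup f$ and $h_n\rightharpoonup h$ in $L^2$. Suppose that $f_n\cdot h_n$ is equi-integrable and that $\operatorname{div}f_n$ and $\operatorname{curl}h_n$ are precompact in $W^{-1,1}=(W_0^{1,\infty})^*$. Then $f_n\cdot h_n\rightharpoonup f\cdot h$ in $L^1$.

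**(B) Convergence of Itô integrals** [DGT, Lemma 2.1]. Let Wiener processes $W_n\to W$ in $C([0,T];\mathbb R^{\mathbb N})$ and integrands $G_n\to G$ in $L^2(0,T;\ell^2)$, both in probability. Suppose each integrand is predictable for the filtration of its Wiener process. Then $\int_0^\cdot G_n\cdot dW_n\to\int_0^\cdot G\cdot dW$ in $L^2(0,T)$ in probability.

## 2. A formula for the entropies

By (P), $y^2\asymp c^2\asymp e\asymp P/\rho$. These quantities are comparable to $\rho^{\gamma_1-1}$ for $\rho\le1$ and to $\rho^{\gamma_2-1}$ for $\rho\ge1$. Use $y\in(0,\infty)$ as a variable in place of $\rho$. Genuine nonlinearity says exactly that
$$r:=\frac{Z_y}{2Z}=\frac{1+\rho c_\rho/c}{2c}>0 .$$

Let $(\xi_\tau)_{\tau\in\mathbb R}$ be the stationary Markov chain on $\{\pm1\}$ that flips at rate $1$. Put
$$\varepsilon_y=\xi_{\frac12\log Z(y)},\qquad X_y=\int_0^y\varepsilon_t\,dt .$$
Then $\varepsilon$ flips at rate $r(y)$, and the law of $(\varepsilon,X)$ is symmetric. The support of $X_y$ is $[-y,y]$, since on any $[\delta,y]$ a single flip near a prescribed point has positive probability.

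This is the telegraph process of Goldstein and Kac [K]. For variable rates see [Ka, GO]. Its expectation is written $\mathsf E$ and is unrelated to the noise.

**Lemma 1.** *For $\psi\in C^1$,*
$$\eta^\psi=\rho\,\mathsf E\,\psi(u+X_y),\qquad q^\psi=\rho\,\mathsf E\big[(u+c\,\varepsilon_y)\psi(u+X_y)\big]. \tag{5}$$
*Let $\ell_\pm=\nabla(u\pm y)$, the left eigenvectors of $F'$ for the eigenvalues $u\pm c$. For $\psi\in C^2$, in the variables $(\rho,m)$,*
$$\eta^\psi_m=\mathsf E\psi'(u+X_y),\qquad \nabla^2\eta^\psi=\rho\,\mathsf E\big[\psi''(u+X_y)\,\ell_{\varepsilon_y}\otimes\ell_{\varepsilon_y}\big]. \tag{6}$$
*If $\psi$ is odd and nondecreasing, then $q^\psi\ge0$. For $\psi=s|s|/2$ we have $q^\psi\gtrsim\rho v^3$.*

*Proof.* Let $A=\mathsf E\psi(u+X_y)$ and $B=\mathsf E[\varepsilon_y\psi(u+X_y)]$. Dynkin's formula gives
$$A_y=B_u,\qquad B_y=A_u-2rB,\qquad\text{hence}\quad (ZB)_y=ZA_u. \tag{7}$$
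For $\eta=\rho A$ and $q=u\eta+ZB$, these are the entropy equations
$$q_u=\rho\eta_\rho+u\eta_u,\qquad q_\rho=u\eta_\rho+(c^2/\rho)\eta_u .$$
As $\rho\to0$, we have $\eta,q\to0$ and $\eta_\rho=A+cB_u\to\psi(u)$. The entropy kernel is unique: its Fourier transform solves a Volterra equation, and $\int_0^1c^2\,d\rho/\rho<\infty$. This proves (5).

Along a straight line in the $(\rho,m)$-plane,
$$\rho\ddot u+2\dot\rho\dot u=0,\qquad \rho\ddot y+2\dot\rho\dot y=(\rho y)_{\rho\rho}\,\dot\rho^2=2r\rho\dot y^2 .$$
Since $A_{yy}=A_{uu}-2rA_y$, we get
$$\ddot\eta=\rho\big[A_{uu}(\dot u^2+\dot y^2)+2B_{uu}\dot u\dot y\big]=\rho\,\mathsf E\big[\psi''(u+X_y)(\dot u+\varepsilon_y\dot y)^2\big].$$
Together with $\eta_m=A_u$, this is (6).

Finally, $q=\rho uA+\int_0^yZA_u\,dy$. If $\psi$ is odd and nondecreasing, so is $A$ as a function of $u$, and both terms are nonnegative. Taking $\psi=s$ gives $Z\,\mathsf E[\varepsilon_yX_y]=P$, whence $\mathsf EX_y^2=2e\asymp y^2$. As $|X_y|\le y$, it follows that $\mathsf E|X_y|\gtrsim y$. For $\psi=s|s|/2$, symmetry gives $A_u=\mathsf E|u+X_y|\ge\max(|u|,\mathsf E|X_y|)$. Hence $q\gtrsim\rho|u|^3+\rho y^3$. ∎

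In particular $\eta^\psi$ is convex when $\psi$ is, and $\rho\eta^\psi_{mm}=\mathsf E\psi''(u+X_y)$. For $d=2,4$ we have $\rho\,\mathsf E(u+X_y)^d\asymp\rho v^d$, which is superlinear in $\rho$. With $y_\infty=y(\rho_\infty)$, this and (G) give
$$\rho(1+v)^d\lesssim1+H_d,\qquad \rho|g|(v+y_\infty)^{d-1}+\rho|g|^2v^{d-2}\lesssim1_{\mathbb K}+H_d. \tag{8}$$
For $\psi\in\mathcal C$ and $|g|\lesssim1+v$, formulas (5) and (6) give
$$|\eta^\psi|+|q^\psi|+|\rho\eta^\psi_mg|+\rho^2\eta^\psi_{mm}|g|^2\lesssim_\psi\rho(1+v)^2. \tag{9}$$

## 3. Reduction of the Young measure

**Proposition 2.** *Let $\nu$ be a probability measure on $\mathcal U$, with averages $\langle\cdot\rangle$, such that $\langle\rho|u|+\rho Z\rangle<\infty$. Suppose that*
$$\langle\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}\rangle=\langle\eta^{\psi_1}\rangle\langle q^{\psi_2}\rangle-\langle\eta^{\psi_2}\rangle\langle q^{\psi_1}\rangle \tag{10}$$
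*for all $\psi_1,\psi_2$ in a dense subset of $C_0(\mathbb R)$. Then $\nu$ is a Dirac mass.*

Put $\theta=(\gamma_1-1)/2$ and $\alpha=(1+\theta)/(2\theta)$. For the $\gamma$-law, the kernels vanish outside $I(U)=(u-y,u+y)$, and inside they are [LPT]
$$\chi=C\big(y^2-(s-u)^2\big)^{\alpha-1},\qquad\sigma=\big(\theta s+(1-\theta)u\big)\chi. \tag{11}$$
For the general law we have $\alpha>1$, and we use the following lemma instead.

**Lemma 3.** *Let $\alpha>1$, $\zeta(k,y)=\mathsf E[1_{\{\varepsilon_y=1\}}e^{ikX_y}]$ and $\vartheta=ky-\alpha\pi/2$.*

*(i) There is a constant $A_0>0$ such that, for $k\ge1$,*
$$\Psi:=A_0k^\alpha Z^{1/2}\zeta=e^{i\vartheta}+\mathcal R/k,\qquad|\mathcal R|\lesssim\min(k,1+1/y).$$
*For fixed $y$ and $k\to\infty$, we have $\mathcal R=\beta e^{i\vartheta}+\frac i2re^{-i\vartheta}+o(1)$ with some $\beta=\beta(y)$.*

*(ii) On the events $\{\varepsilon_y=\pm1\}$, the variable $X_y$ has densities $f_\pm(y,s)\lesssim1+1/y$, jointly continuous for $y>0$. The sum $f_++f_-$ is positive exactly when $|s|<y$. The ratio $f_-/|s-y|$ is $\lesssim(1+1/y)^2$ and tends to $0$ as $s\to y$.*

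*Proof.* (i) By (P), as $y\to0$,
$$\rho\asymp y^{2\alpha-1},\quad Z\sim Cy^{2\alpha},\quad r=\alpha/y+O(y),\quad r'=-\alpha/y^2+O(1). \tag{12}$$
At infinity, $r=O(1/y)$ and $r'=O(1/y^2)$. Hence $V=r'+r^2-\alpha(\alpha-1)/y^2$ lies in $L^1(0,\infty)$.

By (7), the real function $j=\mathsf Ee^{ikX_y}$ satisfies $j''+2rj'+k^2j=0$ and $2\zeta=j-ij'/k$. So $\Phi=\frac12A_0k^\alpha Z^{1/2}j$ satisfies
$$\Phi''+\big(k^2-\alpha(\alpha-1)/y^2\big)\Phi=V\Phi,\qquad\Psi=\Phi-i\Phi'/k+ir\Phi/k. \tag{13}$$

For $k=1$ and $V=0$, this equation has the solutions $\mathcal J(x)=\sqrt{\pi x/2}\,J_{\alpha-1/2}(x)$ and $\mathcal Y(x)=\sqrt{\pi x/2}\,Y_{\alpha-1/2}(x)$, with Wronskian $1$. For $x\le1$ they obey $|\mathcal J|+x|\mathcal J'|\lesssim x^\alpha$ and $|\mathcal Y|+x|\mathcal Y'|\lesssim x^{1-\alpha}$. As $x\to\infty$,
$$\mathcal J-i\mathcal J'=e^{i(x-\alpha\pi/2)}\Big(1+\frac{i\alpha(\alpha-1)}{2x}\Big)+O(x^{-2}),\qquad \mathcal Y-i\mathcal Y'=-ie^{i(x-\alpha\pi/2)}+O(x^{-1}).$$

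Choose $A_0$ so that $\Phi\sim\mathcal J(ky)$ as $y\to0$. Variation of constants gives
$$\Phi=\Big(1-\frac{I_{\mathcal Y}}k\Big)\mathcal J(ky)+\frac{I_{\mathcal J}}k\,\mathcal Y(ky),\qquad I_G=\int_0^yG(kt)V(t)\Phi(t)\,dt .$$
Replacing $\mathcal J(ky),\mathcal Y(ky)$ by $\mathcal J'(ky),\mathcal Y'(ky)$ gives $\Phi'/k$. With $\mathfrak m=\min(1,ky)$ we obtain
$$|\Phi|/\mathfrak m^\alpha\lesssim1+\int_0^y|V|\,|\Phi|/\mathfrak m^\alpha .$$
Gronwall's lemma yields $|\Phi|\lesssim\mathfrak m^\alpha$, so $|I_{\mathcal Y}|\lesssim1$ and $|I_{\mathcal J}|\lesssim\mathfrak m^{2\alpha}$. Inserting this in (13) gives $|\Psi|\lesssim1$ and $|\Psi-e^{i\vartheta}|\lesssim(1+1/y)/k$.

Now let $k\to\infty$. Pointwise, $\Phi=\cos\vartheta+o(1)$. Dominated convergence and the Riemann–Lebesgue lemma give $I_{\mathcal Y}\to0$ and $I_{\mathcal J}\to\frac12\int_0^yV$. Therefore
$$\mathcal R=\frac i2\Big(\frac{\alpha(\alpha-1)}y-\int_0^yV\Big)e^{i\vartheta}+ir\cos\vartheta+o(1),$$
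which has the stated form.

(ii) By (i) and (12), $|\zeta|\lesssim(1+|k|\min(y,1))^{-\alpha}$. Fourier inversion gives continuous densities $f_\pm\lesssim1+1/y$. They vanish for $|s|\ge y$, and $f_-(y,s)=f_+(y,-s)$.

The forward equation is $(\partial_y-\partial_s)f_-=r(f_+-f_-)$. Integrating it along a characteristic gives, for $|s|<y$,
$$(Z^{1/2}f_-)(y,s)=\int_0^{(y-s)/2}(rZ^{1/2}f_+)(y-t,s+t)\,dt. \tag{14}$$
Since $Z$ increases, $r\lesssim1/y$ and $f_+(y,y)=0$, this proves both claims on $f_-/|s-y|$ for $s\ge0$. For $s<0$ the bound follows from $|s-y|\ge y$.

Suppose $f_-$ vanished at a point with $|s|<y$. By (14), $f_+$ would vanish on a characteristic segment. By the mirror image of (14), $f_-$ would then vanish on an open rectangle inside $\{|s|<y\}$. By (14) again, so would $f_+$. This contradicts the full support of $X$. ∎

*Proof of Proposition 2.* Put $a=\langle\chi\rangle$ and $b=\langle\sigma\rangle$. By (5) and the moment assumption, (10) is equivalent to the following identity in $L^1(\mathbb R^2)$:
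$$\langle\chi(s)\sigma(s')-\chi(s')\sigma(s)\rangle=a(s)b(s')-a(s')b(s). \tag{15}$$
By Fatou's lemma $a$ is lower semicontinuous, so $\mathcal O=\{a>0\}$ is open. The kernel $\chi$ is positive exactly on $I(U)$. Hence $I(U)\subset\mathcal O$ for every $U\ne0$ in the support of $\nu$.

**Claim.** *For $\nu$-a.e. $U\neq0$, the endpoints $u\pm y$ do not lie in $\mathcal O$.*

Granting this, $I(U)$ is a component of $\mathcal O$ for a.e. $U\ne0$. So, away from $0$, the measure $\nu$ consists of countably many atoms with disjoint intervals. If there are none, $\nu=\delta_0$.

Otherwise let $U$ be such an atom, of mass $p>0$. On $I(U)^2$, identity (15) reads $pD=p^2D$, where $D=\chi(s)\sigma(s')-\chi(s')\sigma(s)$. Since $\iint s'D\,ds\,ds'=\rho P\ne0$, we get $p=1$.

*Proof of the Claim for the $\gamma$-law.* The idea resembles the smoothness of operator monotone functions [L]. Take $0\le\phi\in C_c^\infty(\mathcal O)$ and put $G_U=\phi\chi/a$. Note that $1/a$ is bounded on the support of $\phi$. By (11), the left side of (15) is $\theta(s'-s)\langle\chi(s)\chi(s')\rangle$. Hence, for a.e. $t$,
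$$\Big\langle\int G_U(s)G_U(s+t)\,ds\Big\rangle=\int\frac{b(s)}{a(s)}\,\phi(s)\,\frac{\phi(s-t)-\phi(s+t)}{\theta t}\,ds .$$
The right side is a $C_c^\infty$ function of $t$. So its Fourier transform $\langle|\widehat{G_U}|^2\rangle$ decays rapidly, and $G_U\in C^\infty$ for a.e. $U$.

Suppose $\phi>0$ at an endpoint of $I(U)$. Then $G_U$ vanishes to infinite order there, because it is zero on one side. By (11), $a=\phi\chi/G_U$ is then not integrable on the other side, a contradiction. Countably many $\phi$ cover $\mathcal O$, so the Claim follows.

*Proof of the Claim for the general law.* With $f_\pm$ evaluated at $(y,s-u)$, formula (5) says that
$$\chi=\rho(f_++f_-),\qquad\sigma=u\chi+Z(f_+-f_-).$$
By (12) and $\alpha>1$, the weights
$$\rho(1+1/y),\qquad\rho Z^{-1/2},\qquad\rho Z^{1/2}(1+1/y)^2 \tag{16}$$
are all $\lesssim1+\rho Z$, hence $\nu$-integrable. In particular $a$ is bounded and continuous.

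Write $\hat f(k)=\int e^{iks}f\,ds$. Fix a real nonzero $\omega\in C_c^\infty(1,2)$, and let $\Pi$ be the Fourier multiplier $A_0k^\alpha\omega(k/N)$, $N\ge1$.

We use the cyclic identity of [LPS]. If $[s,s']$ denotes either side of (15), then
$$a(s_1)[s_2,s_3]+a(s_2)[s_3,s_1]+a(s_3)[s_1,s_2]=0,$$
as one sees from the right side. From the left side,
$$[s,s']=2\big\langle\rho Z\big(f_-(s)f_+(s')-f_+(s)f_-(s')\big)\big\rangle .$$
Apply $\Pi$ in $s_2$ and its complex conjugate in $s_3$, and evaluate at $s_2=s_3=s_1$. This gives, almost everywhere,
$$a\,\Big|\big\langle\rho Z\operatorname{Im}(\Pi f_+\overline{\Pi f_-})\big\rangle\Big|\le|\Pi a|\,\Big|\big\langle\rho Z(f_-\Pi f_+-f_+\Pi f_-)\big\rangle\Big|. \tag{17}$$
We integrate in $s$ and let $N\to\infty$.

Let $h$ and $\tilde h$ have Fourier transforms $\omega(k)$ and $\omega(k)/k$. Put $h^\pm=N^{1/2}h(N(s-u\mp y))$, and define $\tilde h^\pm$ likewise. These bumps have fixed $L^2$ norms and concentrate at $u\pm y$. With $\tau=e^{-i\alpha\pi/2}$, Lemma 3(i) and Plancherel's theorem give
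$$Z^{1/2}\Pi f_+=N^{1/2}\tau h^++N^{-1/2}\mathcal R_+,\qquad Z^{1/2}\Pi f_-=N^{1/2}\bar\tau h^-+N^{-1/2}\mathcal R_-,$$
where $\|\mathcal R_\pm\|_2\lesssim\min(N,1+1/y)$. For fixed $U$, up to $o(1)$ in $L^2$,
$$\mathcal R_+=\beta\tau\tilde h^++\tfrac i2r\bar\tau\tilde h^-,\qquad\mathcal R_-=\bar\beta\bar\tau\tilde h^--\tfrac i2r\tau\tilde h^+ .$$

*The left side of (17).* We have
$$Z\,\Pi f_+\overline{\Pi f_-}=N\tau^2h^+\overline{h^-}+\tau h^+\overline{\mathcal R_-}+\tau\mathcal R_+\overline{h^-}+N^{-1}\mathcal R_+\overline{\mathcal R_-}.$$
The first term has $L^1$ norm $\lesssim N(1+Ny)^{-2}$. So the sum has $L^1$ norm $\lesssim1+1/y$. For fixed $U$ it converges, against bounded continuous functions, to
$$\tfrac i2c_0\,r\,(\delta_{u+y}+\delta_{u-y}),\qquad c_0=\frac1{2\pi}\int\frac{\omega^2}k\,dk>0 .$$
By (16) and dominated convergence, the integral of the left side of (17) has lower limit at least
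$$\tfrac12c_0\big\langle\rho\, r\,\big(a(u+y)+a(u-y)\big)\big\rangle. \tag{18}$$

*The right side of (17).* First, $\|\Pi a\|_2\lesssim N^{1/2}\langle\rho Z^{-1/2}\rangle$. Next,
$$N^{1/2}\|f_-Z^{1/2}\Pi f_+\|_2\le\|Nf_-h^+\|_2+\|f_-\mathcal R_+\|_2 .$$
By Lemma 3(ii), both terms are $\lesssim(1+1/y)^2$. For fixed $U$, the first tends to $0$ because $f_-=o(|s-u-y|)$. The second tends to $0$ because $f_-$ is continuous and vanishes at $u\pm y$. The term $f_+\Pi f_-$ is symmetric. By Cauchy–Schwarz, (16) and dominated convergence, the integral of the right side tends to $0$.

So (18) vanishes. Since $r>0$, the Claim follows. ∎

## 4. Compactness

Fix a countable set $\mathcal D\subset C_c^2(\mathbb R)$ that is dense in $C_0(\mathbb R)$. For $\psi\in\mathcal D$, the expectations in (5) and (6) vanish unless $|u|\le C_\psi+y$. Hence
$$|\eta^\psi|+|q^\psi|+\rho|\eta^\psi_m|(1+v)\lesssim_\psi\rho(1+y)\lesssim(1+\rho P)^{1/2}. \tag{19}$$

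**Lemma 4.** *Let $U_n$ be deterministic $\mathcal U$-valued functions. Suppose that, for all $R\in\mathbb N$ and $\psi\in\mathcal D$, the sequence $\rho_nv_n^3+\rho_nP(\rho_n)$ is bounded in $L^1(Q_R)$ and $\partial_t\eta^\psi(U_n)+\partial_xq^\psi(U_n)$ is precompact in $W^{-1,1}(Q_R)$. Then $(U_n)$ is precompact in $\mathbb L$.*

*Proof.* Young's inequality gives $|m|^{3(\gamma_2+1)/(\gamma_2+3)}\le\rho|u|^3+\rho^{\gamma_2+1}$. So $U_n$ is bounded at the endpoint exponents of $\mathbb L$, and it suffices to find a subsequence converging in measure.

Take a subsequence generating a Young measure $\nu_{t,x}$. By lower semicontinuity, $\langle|m|^3/\rho^2+\rho P\rangle<\infty$ a.e. In particular $\nu_{t,x}$ is carried by $\mathcal U$ and has the moments required in Proposition 2.

By (19), the pairs generated by $\mathcal D$ are continuous up to $\rho=0$ and bounded in $L^2(Q_R)$. By (5),
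$$|\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}|\lesssim\rho Z .$$
Since $\rho Z=o(\rho P)$ as $\rho\to\infty$, this product is equi-integrable. So (A) gives (10) for a.e. $(t,x)$. By Proposition 2, $\nu_{t,x}$ is a Dirac mass, which means convergence in measure. ∎

**Proposition 5.** *Let $U_n$ be adapted $\mathcal U$-valued processes, continuous in $H^{-1}_{\rm loc}$, on stochastic bases with Wiener processes $W_n$. Assume the following for every $R$.*

1. *The expectations of $\operatorname{ess\,sup}_t\big(\int_{-R}^R\rho_n(1+v_n)^2dx\big)^2$ and $\iint_{Q_R}(\rho_nv_n^3+\rho_nP(\rho_n))$ are bounded.*
2. *For $\psi\in\mathcal C$, inequality (2) holds with $g$ replaced by $g_n(x,U_n)$ and $q^\psi(U_n)$ replaced by some $q_n^\psi$, where $\mathbb E\|q_n^\psi-q^\psi(U_n)\|_{L^1(Q_R)}\to0$.*
3. *We have $|g_n|\lesssim1+v$, and $g_n(x,\cdot)\to g(x,\cdot)$ locally uniformly on $\{\rho>0\}$ for a.e. $x$.*

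*Then $(U_n)$ is tight in $\mathbb X$. A subsequence of $(U_n,W_n)$ has a Skorokhod representation converging a.s., and a.e. in $(\omega,t,x)$, to a pair $(U,W)$ that satisfies (2) for all $\psi\in\mathcal C$.*

*Proof. Step 1: tightness in $C([0,T];H^{-1}_{\rm loc})$.* Outside an event of small probability, $U_n$, $F(U_n)$ and $\rho_n|g_n|$ are bounded in $L^\infty(0,T;L^1(-R,R))$. Then $U_n(t)$ stays in a compact subset of $H^{-1}(-R,R)$.

Use the equations given by $\psi=\pm1,\pm s$. The drift is Lipschitz in $H^{-2}(-R,R)$, up to an error tending to $0$ uniformly in probability. The stochastic integral is unchanged on the good event if its integrand is truncated, and Kolmogorov's criterion then bounds a Hölder norm. The Arzelà–Ascoli theorem gives tightness.

*Step 2: tightness in $\mathbb L$.* For $\psi\in\mathcal C$, the left side of the approximate inequality (2) defines a random distribution $\mu_n^\psi$. By separability it is a.s. a nonnegative measure. Test it with a cutoff in $x$ times cutoffs in $t$ of total variation $2$, and take expectations. By (9), $\mathbb E\mu_n^\psi(Q_R)\lesssim1$.

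Each $\psi\in\mathcal D$ is a difference of two elements of $\mathcal C$. Therefore
$$\partial_t\eta^\psi(U_n)+\partial_xq^\psi(U_n)=\lambda_n+\partial_tM_n+\partial_xd_n,\qquad M_n=\int_0^t\rho_n\eta^\psi_mg_n\cdot dW_n .$$
Here $\lambda_n$ is a measure of bounded expected mass on $Q_R$. Also $d_n\to0$ in $L^1(Q_R)$ in mean, so $\partial_xd_n$ is tight in $W^{-1,1}(Q_R)$.

Divide $[0,T]$ into $16^i$ equal intervals, and let $M_n^i$ be $M_n$ frozen at their left endpoints. By (19) and the Itô isometry,
$$\mathbb E\|M_n-M_n^i\|_{L^2(Q_R)}\lesssim4^{-i},$$
and $\partial_tM_n^i$ is a measure of expected mass $\lesssim16^i$.

By Markov's inequality, the following holds outside an event of probability $\lesssim1/K$: for every $i\geq0$, the distribution $\lambda_n+\partial_tM_n$ lies within $K2^{-i}$, in $W^{-1,1}(Q_R)$, of a measure of mass at most $K32^i$. Bounded sets of measures are precompact in $W^{-1,1}(Q_R)$. So the distributions with this property form a fixed totally bounded set.

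Take a union bound over the countably many pairs $(\psi,R)$, using also assumption 1. With probability as close to $1$ as we wish, uniformly in $n$, the function $U_n$ lies in a fixed set to which Lemma 4 applies. This is tightness in $\mathbb L$.

*Step 3: the limit.* By the theorems of Prokhorov and Skorokhod, we may assume $(U_n,W_n)\to(U,W)$ a.s. Along a subsequence, $U_n\to U$ a.e. in $(\omega,t,x)$. Independence of the increments of $W_n$ from the past of $(U_n,W_n)$ passes to the limit. So $W$ is a Wiener process for the usual augmentation of the filtration of $(U,W)$.

For measurable $S\subset\Omega\times Q_R$, Hölder's inequality gives
$$\int_S\rho_n(1+v_n)^2\le\Big(\int_S\rho_n\Big)^{1/3}\Big(\int_S\rho_n(1+v_n)^3\Big)^{2/3}\lesssim\Big(\int_S\rho_n\Big)^{1/3}.$$
Also $\rho_n$ is bounded in $L^2(\Omega\times Q_R)$. So the four quantities in (9), formed with $U_n$ and $g_n$, are uniformly integrable and tend to $0$ in $L^1(\{\rho=0\})$. In particular $U$ is $\mathcal U$-valued. On $\{\rho>0\}$ they converge pointwise. Hence they converge in $L^1(\Omega\times Q_R)$.

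The integrands $\int\rho_n\eta_m^\psi g_n\varphi\,dx$ are also bounded in $L^\infty(0,T;\ell^2)$ in probability. So they converge in $L^2(0,T;\ell^2)$ in probability. They vanish near $T$, so (B) gives convergence of the stochastic integrals over $[0,T]$.

Consider the left side of (2) formed with $U_n,W_n,g_n$ and the exact flux. Its law depends only on the law of $(U_n,W_n)$. By assumption 2 its negative part tends to $0$ in probability. Therefore (2) holds in the limit. ∎

## 5. Proof of (b) and (c)

**The cubic estimate.** This is the moment lemma of [LPT], which Lemma 1 makes available for all our pressure laws.

Let $\psi\in\mathcal C$ satisfy $\psi(0)=\psi'(0)=0$ and $\psi''\le1$. Put $\bar\eta=\eta^\psi(\cdot|U_\infty)$ and $\bar q=q^\psi(\cdot|U_\infty)$, or $(\bar\eta,\bar q)=(\eta^\psi,q^\psi)$ if $\rho_\infty=0$. By (1), this pair also satisfies (2). By (6) and (8), uniformly in $\psi$,
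$$0\le\bar\eta\le H_2,\qquad|\bar\eta_m|\le v+y_\infty,\qquad \rho\bar\eta_{mm}\le1,\qquad|\bar q-q^\psi|\lesssim1+H_2 .$$

Moreover $|\bar q|\lesssim_\psi H_2$. If $\rho_\infty=0$, this follows from $|\psi|\lesssim_\psi|s|$. If $\rho_\infty>0$, it follows from (8) and (9) away from $U_\infty$. Near $U_\infty$, the flux $\bar q$ vanishes to second order and $H_2$ has a nondegenerate minimum.

All integrands in (2) are thus integrable over $x\in\mathbb R$. So we may test with any smooth $w:\mathbb R\to[0,1]$ with $w'\in C_c$, times time cutoffs increasing to $1$. By (8),
$$-\iint w'q^\psi\le C(1+\mathcal E_2^*)+M(T),$$
where $M$ is a local martingale with bracket at most $C(1+\mathcal E_2^*)^2$, and $C$ does not depend on $\psi$.

Take $w$ nondecreasing with $w'>0$ on $[-R,R]$, and take $\psi=0$ on $(-\infty,0]$. Add the inequalities for $(\psi,1-w)$ and $(\psi(-\cdot),w)$. The left side becomes $\iint w'q^{\psi-\psi(-\cdot)}$, whose integrand is nonnegative by Lemma 1. Apply the Burkholder–Davis–Gundy (BDG) inequality and let $\psi\uparrow s_+^2/2$. Fatou's lemma and the last assertion of Lemma 1 give the first bound in (4).

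**The density estimate** (compare [LW, CP]). Let $0\le w\in C_c^\infty$ equal $1$ on $[-R,R]$. Let $\varrho_\delta\ge0$ be an even mollifier, with primitive $\Theta_\delta\in[0,1]$. Writing subscripts for evaluation at $x_1,x_2$, put
$$\mathcal B(t)=\iint w_1w_2\,\Theta_\delta(x_1-x_2)\,m_1\rho_2\,dx_1dx_2,\qquad|\mathcal B|\lesssim(1+\mathcal E_2^*)^2 .$$
The kernel is smooth, and $\rho$ has finite variation in $H^{-2}_{\rm loc}$. So the product rule, followed by symmetrization in $x_1,x_2$, gives
$$d\mathcal B=\iint w_1w_2\,\varrho_\delta(x_1-x_2)\Big[P_1\rho_2+\tfrac12\rho_1\rho_2(u_1-u_2)^2\Big]dx_1dx_2\,dt+O\big((1+\mathcal E_2^*)^2\big)dt+dM .$$
The $O$-term collects the terms containing $w'$. The bracket of $M$ is $\lesssim(1+\mathcal E_2^*)^4$. Both bounds are uniform in $\delta$. Drop the square, apply BDG, and let $\delta\to0$ by Fatou's lemma. This is the second bound in (4).

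**More entropies.** Let $\psi\in C^2$ be convex with $|\psi|\lesssim1+|s|^l$, where $l=2$, or $l=3$ and $\mathcal E_4^*<\infty$. By convexity, $|\psi'|\lesssim1+|s|^{l-1}$. Choose $\psi_n\in\mathcal C$ equal to $\psi$ on $[-n,n]$, with $\psi_n''\uparrow\psi''$. They obey the same bounds uniformly.

The entropies and fluxes are dominated by $C\rho(1+v)^{l+1}$, which lies in $L^1(Q_R)$ by (4) or (8). The stochastic integrands are dominated by $C\rho(1+v)^l\in L^\infty_tL^1_{\rm loc}$. The Itô corrections increase with $n$. So (2) passes to the limit, and (b) is proved.

Part (c) follows from (4), Proposition 5 with $g_n=g$ and exact fluxes, and Fatou's lemma. ∎

## 6. Proof of (a)

The set $\Gamma_L=\{U\in\mathcal U:v\le L\}$ is compact. It is convex because $\rho v=|m|+\rho y$ is convex. The next lemma is a flux-splitting argument in the spirit of [B].

**Lemma 6.** *For each $L$ there is $\Lambda\ge L+1$ such that $|q^\psi(U'|U)|\le\Lambda\,\eta^\psi(U'|U)$ for all convex $\psi\in C^2$ and all nonzero $U,U'\in\Gamma_{L+1}$.*

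*Proof.* For $t\in[0,1]$ put $U_t=(1-t)U+tU'$ and $F_t=(1-t)F(U)+tF(U')$. On the disc of radius $\rho_t/2$ about $U_t$ we have $|F|+|F_t|\le C_L\rho_t$ and $|F'|\le C_L$.

Fix a sign. For $\Lambda>2C_L$, the contraction principle gives a unique $Y(t)$ in this disc with
$$Y\pm F(Y)/\Lambda=U_t\pm F_t/\Lambda .$$
By the implicit function theorem, $Y$ is a $C^1$ path from $U$ to $U'$. The vector $z=(I\pm F'(Y)/\Lambda)\dot Y$ is constant.

So $G=(\eta\pm q/\Lambda)(Y)$ satisfies $\dot G=\nabla\eta(Y)z$. By (6),
$$\ddot G=\rho\,\mathsf E\Big[\psi''(u+X_y)\Big(1\pm\frac{u+c\,\varepsilon_y}\Lambda\Big)(\ell_{\varepsilon_y}\dot Y)^2\Big]\ge0 .$$
Hence $\eta(U'|U)\pm q(U'|U)/\Lambda=G(1)-G(0)-\dot G(0)\ge0$. ∎

**Truncation.** We may assume that $\mathcal E_2(U_0)$ is bounded. Indeed, condition on the events $\{i\le\mathcal E_2(U_0)<i+1\}$ and take the mixture of the resulting solutions. The bounds (3) add up. We also enlarge $\mathbb K$ to have integer endpoints.

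Fix $L$ with $U_\infty,(1,0)\in\Gamma_L$. Let $U_0^L=U_0$ where $v(U_0)\le L$, and $U_0^L=U_\infty$ elsewhere. This does not increase $\mathcal E_d$. As in [BV], truncate the noise by setting $g^L=\min(1,(L-v)_+)\,g$.

**The scheme.** Divide $[-n,n)$ into cells of length $1/n$, indexed periodically by $j$. Let $g_j(U)$ consist of the first $n$ coordinates of the average of $g^L(\cdot,U)$ over cell $j$. Let $\bar U_j$ be the average of $U_0^L$ over that cell. Consider the semi-discrete Lax–Friedrichs scheme
$$dU_j=-n(F_{j+1/2}-F_{j-1/2})\,dt+\big(0,\ \rho_jg_j(U_j)\cdot dW\big),\qquad U_j(0)=(1-n^{-2})\bar U_j+n^{-2}(1,0),$$
$$F_{j+1/2}=\tfrac12\big(F(U_j)+F(U_{j+1})\big)-\Lambda(U_{j+1}-U_j).$$

Let $\rho_*=n^{-2}e^{-2\Lambda nT}$. The coefficients are continuous on the compact set where all $\rho_j\ge\rho_*/2$ and all $v_j\le L+1$. Extend them to bounded continuous functions. Skorokhod's existence theorem then gives a weak solution.

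For a pair generated by a convex $\psi\in C^2$, put $q_{j+1/2}=\frac12(q_j+q_{j+1})-\Lambda(\eta_{j+1}-\eta_j)$. Until the solution leaves the compact set, Itô's formula gives
$$d\eta_j+n(q_{j+1/2}-q_{j-1/2})\,dt+nD_j\,dt=\rho_j\eta_mg_j\cdot dW+\tfrac12\rho_j^2\eta_{mm}|g_j|^2dt, \tag{20}$$
where, by Lemma 6,
$$D_j=\sum_\pm\Big(\Lambda\,\eta(U_{j\pm1}|U_j)\mp\tfrac12q(U_{j\pm1}|U_j)\Big)\ge\frac\Lambda2\sum_\pm\eta(U_{j\pm1}|U_j)\ge0 .$$

The solution never leaves that set. First, $\dot\rho_j\ge-2\Lambda n\rho_j$, so $\rho_j\ge\rho_*$. Second, take $\psi=(|s|-L)_+^3$. By (5), $\eta^\psi$ is nonnegative and vanishes exactly on $\Gamma_L$. The right side of (20) is zero, because $\eta_m=\eta_{mm}=0$ on $\Gamma_L$ and $g_j=0$ outside it. So $\sum_j\eta_j$ stays zero, and $U_j\in\Gamma_L$.

**Energy.** Let $Y_d=n^{-1}\sum_jH_d(U_j)$. Jensen's inequality gives $Y_d(0)\le\mathcal E_d(U_0)+C/n$. Summing (20) and using (8),
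$$dY_d+\sum_jD_j\,dt\le C(1+Y_d)\,dt+dM,\qquad d\langle M\rangle\le C(1+Y_d)^2dt .$$
The BDG and Gronwall inequalities give, uniformly in $n$ and $L$,
$$\mathbb E\sup_{t\le T}Y_d^p\lesssim1+\mathbb E\,\mathcal E_d(U_0)^p. \tag{21}$$
For the energy $E=\frac12\rho u^2+\rho e$, we also get
$$\mathbb E\int_0^T\frac1n\sum_jE(U_{j+1}|U_j)\,dt\lesssim\frac1n. \tag{22}$$

**The limit $n\to\infty$.** Let $U_n$ and $g_n$ be the periodic step functions with values $U_j$ and $g_j$. Let $q_n^\psi$ be the piecewise linear interpolant of the values $q_{j+1/2}$ at the cell boundaries. We check the assumptions of Proposition 5.

Assumption 1 holds because $U_n\in\Gamma_L$. Assumption 3, with limit $g^L$, follows from the Lebesgue differentiation theorem for functions with values in $C(S;\ell^2)$, where $S\subset\{\rho>0\}$ is compact.

For assumption 2, identity (20) gives the approximate inequality. The function
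$$E(U'|U)=\tfrac12\rho'(u'-u)^2+(\rho e)(\rho'|\rho)$$
tends to $0$ on $\Gamma_L\times\Gamma_L$ only if $U'-U\to0$. So (22) shows that $U_n(\cdot+1/n)-U_n\to0$ in measure on $\Omega\times Q_R$. Since $\eta^\psi$ and $q^\psi$ are bounded and uniformly continuous on $\Gamma_L$, we get $q_n^\psi-q^\psi(U_n)\to0$ in $L^1(\Omega\times Q_R)$.

Finally, $U_n(0)\to U_0^L$ in $L^1_{\rm loc}$ in law. Proposition 5, estimate (21) and Fatou's lemma give a solution $U^L$ with noise $g^L$ and initial law that of $U_0^L$. It satisfies (3) uniformly in $L$.

**The limit $L\to\infty$.** By (3) and (4), the solutions $U^L$ satisfy assumption 1 of Proposition 5. Their fluxes are exact, $g^L\to g$ locally uniformly, and $U_0^L\to U_0$ in $L^1_{\rm loc}$. A second application of Proposition 5 and Fatou's lemma gives a solution of (1) with the initial law of $U_0$, satisfying (3). ∎
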